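\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{The little Pappus theorem in ordered and topological affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an old question whether the little Pappus theorem implies the little Desargues theorem in affine planes. We prove that it does in all ordered planes, in all locally compact connected planes, and in all planes that admit a translation of order greater than $2$.

In the first two cases, the little Pappus theorem for a single direction already makes the translations in that direction transitive. The question for arbitrary affine planes is not settled.
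\end{abstract}

\begin{keyword}
affine plane \sep little Pappus theorem \sep translation plane \sep ordered plane \sep topological plane

\MSC[2020] Primary \sep 51A20, 51A40 \sep Secondary \sep 51G05, 51H10, 20D40
\end{keyword}

\end{frontmatter}

\section*{Introduction}

The four classical closure theorems of affine geometry are those of Pappus (P) and Desargues (D) and their little forms (p) and (d). They are related by
$$(\mathrm P)\Longrightarrow(\mathrm D)\Longrightarrow(\mathrm d)\Longrightarrow(\mathrm p).$$
The first two arrows cannot be reversed. The planes satisfying (d) are the translation planes, and it is a long-standing problem whether (p) implies (d). For background see \cite{Pickert,KK,Banakh}.

A. M. Gleason \cite{Gleason} derived translations from a closure condition of this kind in projective planes of prime power order, and H. L\"uneburg \cite{Lueneburg} treated the little Pappus theorems in finite projective planes. Affine versions of Gleason's argument, again for prime power order, can be found in the book of T. Banakh \cite{Banakh}. These proofs depend on finiteness. Closure theorems in archimedean ordered planes and in planes on $\mathbb R^2$ are also a classical subject, see \cite{PC,CPP}. We know of no solution of the problem for non-archimedean orders or for topological planes of higher dimension.

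\medskip

In this paper we prove that (p) implies (d) for three classes of planes: all ordered planes (Theorem \ref{thm:ordered}), all locally compact connected planes (Theorem \ref{thm:top}), and all planes that admit one translation of order greater than $2$ (Theorem \ref{thm:one}). In the first two theorems we assume (p) for one direction only, and obtain all translations in that direction.

We do not solve the problem for arbitrary affine planes. Our results show that a counterexample has no order, has no locally compact connected topology, and has no nontrivial translations other than involutions.

Section 1 translates (p) into a statement about a family of regular abelian permutation groups. As in Gleason's work, these groups permute pairwise. Section 2 contains the commutator calculations on which the rest depends. The main point is an exchange identity, which lets us replace one argument of a commutator by an arbitrarily small element. The three theorems are proved in Sections 3, 4 and 5.

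Maps are written on the left, and $[g,h]=ghg^{-1}h^{-1}$. Infinite order counts as order greater than $2$.

\section{Preliminaries (affine planes)}

A \textit{direction} of an affine plane is a parallel class of lines. We say that the plane satisfies the \textit{little Pappus theorem for the direction $v$}, briefly $\mathrm p(v)$, if the following holds. Let $g\neq h$ be lines of direction $v$, and let $A_1,A_2,A_3\in g$ and $B_1,B_2,B_3\in h$ be distinct points. Then
$$A_1B_2\parallel A_2B_1\ \text{ and }\ A_1B_3\parallel A_3B_1\quad\text{imply}\quad A_2B_3\parallel A_3B_2 .$$
Condition (p) means that $\mathrm p(v)$ holds for all $v$.

For a direction $x\neq v$, let $\pi_x:g\to h$ be the parallel projection in the direction $x$. Going around the hexagon, we see that $\mathrm p(v)$ says
\begin{equation}\label{eq:pappus}
\pi_x\pi_y^{-1}\pi_z=\pi_z\pi_y^{-1}\pi_x\qquad\text{for all }x,y,z\neq v .
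\end{equation}

We will often use two facts about permutation groups. A sharply transitive set of commuting permutations is a regular abelian group. A regular abelian group is its own centralizer in the symmetric group.

For fixed $y$, the maps $\pi_x^{-1}\pi_y$ form a sharply transitive set of permutations of $g$. By \eqref{eq:pappus} they commute. Hence they form a regular abelian group $K(g,h)$, and this group does not depend on $y$.

\vspace{0.8em}

The plane is called \textit{$v$-transitive} if the translations of direction $v$ act transitively on a line of direction $v$. A plane that is transitive in two directions is a translation plane. If there are nontrivial translations in two different directions, then all nontrivial translations have the same order (see \cite[Chapter IV]{HP}).

\begin{definition}
Let $I,X,Y$ be sets with at least two elements, with distinguished elements $0\in I$ and $0\in X$. An \emph{abelian array} is a family of permutations $\sigma_i(x)$ of $Y$, $i\in I$, $x\in X$, such that $\sigma_0(x)=\sigma_i(0)=1$ and
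\begin{enumerate}
\item[(A1)] for $i\neq j$, the map $x\mapsto\sigma_i(x)^{-1}\sigma_j(x)$ is a bijection of $X$ onto a regular abelian group $R_{ij}$ of permutations of $Y$;
\item[(A2)] for $x\neq0$ and $p,q\in Y$, there is exactly one $i\in I$ with $\sigma_i(x)p=q$.
\end{enumerate}
\end{definition}

Put $R_i=\{\sigma_i(x)\mid x\in X\}$. Thus $R_0=\{1\}$, and $R_i=R_{0i}$ is a regular abelian group for $i\neq0$. The \textit{center} of the array is $Z=\bigcap_{i\neq0}R_i$. It consists of all permutations that commute with every $\sigma_i(x)$. Throughout we fix a point $o\in Y$.

\vspace{0.8em}

Now let a plane satisfy $\mathrm p(v)$. Let $g_i$, $i\in I$, be the lines of direction $v$, and let $X$ be the set of all other directions. Choose a base line $Y=g_0$ and a base direction $0\in X$. Let $\pi_{i,x}:g_0\to g_i$ be the projection in the direction $x$, and put
\begin{equation}\label{eq:array}
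\sigma_i(x)=\pi_{i,x}^{-1}\,\pi_{i,0}.
\end{equation}

\begin{lemma}\label{lem:array}
The permutations \eqref{eq:array} form an abelian array, with $R_i=K(g_0,g_i)$ for $i\neq0$. Restriction to $g_0$ is an isomorphism from the group of translations of direction $v$ onto $Z$. In particular, the plane is $v$-transitive if and only if all groups $R_i$, $i\neq0$, coincide.
\end{lemma}

\begin{proof}
Let $i\neq j$, and let $\pi_x:g_i\to g_j$ be the projection in the direction $x$. Then
$$\sigma_i(x)^{-1}\sigma_j(x)=\pi_{i,0}^{-1}\,(\pi_x^{-1}\pi_0)\,\pi_{i,0}.$$
The middle factor runs bijectively through $K(g_i,g_j)$, which gives (A1). For (A2), note that $\sigma_i(x)p=q$ if and only if $g_i$ contains the intersection of the $0$-line through $p$ and the $x$-line through $q$.

A translation of direction $v$ commutes with all $\pi_{i,x}$, so its restriction lies in $Z$ and determines it. Conversely, let $z\in Z$. The permutation $\pi_{i,x}z\pi_{i,x}^{-1}$ of $g_i$ does not depend on $x$, since $z$ commutes with $\sigma_i(x)$. Together, these permutations map the $x$-line through $p\in g_0$ onto the $x$-line through $zp$. So they define a translation of direction $v$.
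\end{proof}

\section{Abelian arrays}

In this section $\sigma$ is an arbitrary abelian array. When $i,j\in I$ have been fixed, we write
$$a_x=\sigma_i(x),\qquad b_x=\sigma_j(x),\qquad c_x=a_x^{-1}b_x .$$

\subsection{The exchange identity}

\begin{lemma}\label{lem:exchange}
For all $i,j\in I$ and $x,y\in X$ we have
\begin{equation}\label{eq:exchange}
[\sigma_i(x),\sigma_j(y)]=[\sigma_i(y),\sigma_j(x)] .
\end{equation}
\end{lemma}

\begin{proof}
The elements $c_x$ and $c_y$ commute, that is,
$$a_x^{-1}b_xa_y^{-1}b_y=a_y^{-1}b_ya_x^{-1}b_x .$$
Multiply by $a_xa_y=a_ya_x$ on the left and by $b_x^{-1}b_y^{-1}=b_y^{-1}b_x^{-1}$ on the right. The result is $[a_y,b_x]=[a_x,b_y]$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $i,j,0$ be distinct, and let $A=R_i$, $B=R_j$, $C=R_{ij}$. Then $AB=AC=CB$, and this set is a metabelian group.
\end{lemma}

\begin{proof}
Given $x,y\in X$, define $z\in X$ by $c_z=c_xc_y$. Then
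\begin{equation}\label{eq:refactor}
b_xa_y^{-1}=a_xc_xc_yb_y^{-1}=(a_xa_z^{-1})(b_zb_y^{-1}).
\end{equation}
Hence $BA\subseteq AB$, and $AB$ is a group. It is metabelian by the theorem of N. It\^o \cite{Ito} on products of two abelian subgroups. The equalities $AC=AB=CB$ follow from $c_x=a_x^{-1}b_x$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $a\in R_i$, $b\in R_j$ and $n=[b,a]$. Then both $na$ and $n^{-1}a$ are conjugate to $a$ in the group generated by $R_i$ and $R_j$.
\end{lemma}

\begin{proof}
Clearly $na=bab^{-1}$. Write $a=a_y$, $b=b_x$, and choose $x'$ with $a_{x'}=a_x^{-1}$. By \eqref{eq:exchange} we have $n=[b_y,a_x]$. Using \eqref{eq:exchange} once more,
$$a_x^{-1}n^{-1}a_x=[b_y,a_x^{-1}]=[b_y,a_{x'}]=[b_{x'},a].$$
Since $a_x$ commutes with $a$, this gives $a_x^{-1}(n^{-1}a)a_x=b_{x'}ab_{x'}^{-1}$.
\end{proof}

The next lemma compares two of the groups. Note that the element $y$ in it is arbitrary.

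\begin{lemma}\label{lem:compare}
Let $a\in R_i$ and $b\in R_j$ satisfy $ao=bo$. Let $w\in Y$ and $0\neq y\in X$. Then there are $k\in I$ and $t,t'\in R_k$ such that
$$[t,\sigma_i(y)]\,(aw)=[t',\sigma_j(y)]\,(bw).$$
\end{lemma}

\begin{proof}
By (A2) there is $k\in I$ such that $\tau=\sigma_k(y)$ maps $o$ to $w$. Write $a=\sigma_i(x)$ and put $t=\sigma_k(x)$. By \eqref{eq:exchange} we have $[\tau,a]=[t,\sigma_i(y)]$. Therefore
$$\tau(ao)=[\tau,a]\,a\tau o=[t,\sigma_i(y)]\,(aw).$$
In the same way $\tau(bo)=[t',\sigma_j(y)]\,(bw)$ for some $t'\in R_k$. The left-hand sides are equal.
\end{proof}

\subsection{Arrays with commuting columns}

\begin{definition}
An abelian array has \emph{commuting columns} if $[\sigma_i(x),\sigma_j(x)]=1$ for all $i,j\in I$ and $x\in X$.
\end{definition}

\begin{lemma}\label{lem:center}
If $Z\neq\{1\}$, then the array has commuting columns.
\end{lemma}

\begin{proof}
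Let $1\neq z\in Z$ and $0\neq x\in X$. By (A2) there is $k$ with $\sigma_k(x)o=zo$. Here $k\neq0$, because $zo\neq o$. Since $z\in R_k$ and $R_k$ is regular, $\sigma_k(x)=z$. For all $i\in I$ and $y\in X$ we now get
$$[\sigma_k(y),\sigma_i(x)]=[\sigma_k(x),\sigma_i(y)]=[z,\sigma_i(y)]=1 .$$
So $\sigma_i(x)$ centralizes $R_k$ and therefore lies in $R_k$. Thus the whole column $\{\sigma_i(x)\mid i\in I\}$ is contained in the abelian group $R_k$.
\end{proof}

\begin{lemma}\label{lem:squares}
Suppose that the array has commuting columns. Let $a\in R_i$, $b\in R_j$. Then
\begin{enumerate}
\item[(1)] $a^2\in Z$;
\item[(2)] $ao=bo$ implies $a^4=b^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_x$, $b=b_y$, and let $n=[a_x,b_y]=[a_y,b_x]$. Each of $a_x,b_y$ commutes with both $a_y$ and $b_x$. Hence $n$ commutes with $a$ and with $b$.

Choose $z\in X$ with $a_z=a_xa_y$. From the rule $[gh,k]=g[h,k]g^{-1}[g,k]$ we get $[a_z,b_x]=n$ and $[a_z,b_y]=n$. By \eqref{eq:exchange} this means that $[a_x,b_z]=[a_y,b_z]=n$. Consequently
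$$1=[a_z,b_z]=a_x[a_y,b_z]a_x^{-1}[a_x,b_z]=n^2 .$$
It follows that $[a^2,b]=n^2=1$. Since $j$ and $b$ are arbitrary, this proves (1).

As $n$ is central in $\langle a,b\rangle$ and $n^2=1$, we have $(a^{-1}b)^4=a^{-4}b^4n^{\pm6}=a^{-4}b^4$. This element lies in $Z$ by (1). If $ao=bo$, then it fixes $o$, so it is the identity.
\end{proof}

\begin{proposition}\label{prop:equal}
Suppose that an abelian array has commuting columns and that some group $R_i$, $i\neq0$, contains no involution. Then all groups $R_j$, $j\neq0$, coincide.
\end{proposition}

\begin{proof}
Let $j\neq0$. For $u\in Y$, let $a^{(u)}\in R_i$ and $b^{(u)}\in R_j$ be the elements that map $o$ to $u$. By Lemma \ref{lem:squares}(2) we can put
$$\delta(u)=(a^{(u)})^4=(b^{(u)})^4 .$$
The map $\delta$ is injective, since $R_i$ has no involutions. For $u,w\in Y$ we have $a^{(u)}w=a^{(u)}a^{(w)}o$ and $b^{(u)}w=b^{(u)}b^{(w)}o$. Hence
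$$\delta(a^{(u)}w)=\delta(u)\delta(w)=\delta(b^{(u)}w).$$
Therefore $a^{(u)}=b^{(u)}$ for all $u$.
\end{proof}

\section{Ordered planes}

An \textit{ordered affine plane} is an affine plane with a betweenness relation that satisfies Hilbert's axioms of order, including the axiom of Pasch. No archimedean or continuity axiom is assumed. We use the following standard facts (see \cite{Pickert,PC}). Every line is densely ordered. The diagonals of a parallelogram intersect between the vertices. The projective closure carries a separation relation that is preserved by all perspectivities.

\begin{theorem}\label{thm:ordered}
An ordered affine plane that satisfies $\mathrm p(v)$ is $v$-transitive. In particular, {\rm(p)} and {\rm(d)} are equivalent for ordered affine planes.
\end{theorem}

Consider the array \eqref{eq:array}, and fix one of the two orientations of $Y=g_0$. The separation relation on the line at infinity, cut open at $v$, gives a linear order on $X$.

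\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(1)] All permutations $\sigma_i(x)$ are increasing.
\item[(2)] For $i\neq0$, the bijection $X\to Y$, $x\mapsto\sigma_i(x)o$, is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma=\sigma_i(x)$ is a product of parallel projections, so it is monotone. Let $\sigma\neq1$. Take $p\in Y$ and put $q=\sigma p$, $p'=\pi_{i,0}p$, $q'=\pi_{i,0}q$. The points $p',q,\sigma q,q'$ form a parallelogram with diagonal $qq'$. So $p'$ and $\sigma q$ lie on opposite sides of the line $qq'$. The points $p$ and $p'$ lie on the same side of it, since $pp'\parallel qq'$. Hence $\sigma p$ is between $p$ and $\sigma^2p$, and $\sigma$ is increasing.

The map in (2) is the perspectivity from the line at infinity onto $g_0$ with center $\pi_{i,0}o$. It fixes the point $v$, so it is monotone.
\end{proof}

For increasing permutations $f,f'$ of $Y$, write $f<f'$ if $fp<f'p$ for all $p\in Y$. This relation is preserved by left and right multiplication by increasing permutations.

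Let $a\in R_i$, $i\neq0$. If $ao>o$, then $a>1$, because $a$ commutes with the transitive group $R_i$ of increasing maps. So $R_i$ is linearly ordered, and $a\mapsto ao$ is an order isomorphism $R_i\to Y$. Put $|a|=\max(a,a^{-1})$.

\begin{lemma}\label{lem:small}
Let $1\neq a\in R_i$ and $t\in R_k$. Then $|a|^{-1}<[t,a]<|a|$.
\end{lemma}

\begin{proof}
Let $n=[t,a]$. By Lemma \ref{lem:conj}, the elements $na$ and $n^{-1}a$ are conjugates of $a$ by increasing permutations. If $a>1$, then $na>1$ and $n^{-1}a>1$, that is, $a^{-1}<n<a$. If $a<1$, then all these inequalities are reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Let $i,j\neq0$, and let $a\in R_i$, $b\in R_j$ satisfy $ao=bo$. By Lemma \ref{lem:array} it suffices to show that $a=b$.

Suppose that $aw\neq bw$ for some $w\in Y$, say $aw<bw$. Choose a point $m$ with $aw<m<bw$. Let $\alpha\in R_i$ and $\beta\in R_j$ be defined by
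$$\alpha(aw)=m,\qquad \beta m=bw .$$
Then $\alpha>1$ and $\beta>1$. By Lemma \ref{lem:order}(2), the sets
$$\{y\in X : |\sigma_i(y)|\le\alpha\},\qquad\{y\in X : |\sigma_j(y)|\le\beta\}$$
are closed intervals of $X$, and $0$ lies strictly between the endpoints of each of them. So they have a common element $y\neq0$.

For this $y$, take $t,t'$ as in Lemma \ref{lem:compare}. By Lemma \ref{lem:small},
$$[t,\sigma_i(y)]\,(aw)<\alpha(aw)=m=\beta^{-1}(bw)<[t',\sigma_j(y)]\,(bw).$$
This contradicts Lemma \ref{lem:compare}.
\end{proof}

The existence part of (A2) cannot be dropped from this argument.

\begin{example}
Let $X=Y=\varepsilon\mathbb R[[\varepsilon]]$, ordered by the sign of the lowest coefficient, and let $I=\mathbb R$. Put
$$\sigma_s(x)p=p+x(s+s^2p).$$
For $s\neq t$ we have
$$\sigma_s(x)^{-1}\sigma_t(x)p=p+x'\bigl(1+(s+t)p\bigr),\qquad x'=\frac{(t-s)x}{1+s^2x}.$$
So (A1), the uniqueness part of (A2), and both assertions of Lemma \ref{lem:order} hold. Nevertheless the groups $R_s$ are pairwise distinct.
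\end{example}

\section{Locally compact connected planes}

By a \textit{locally compact connected affine plane} we mean the plane obtained by deleting a line from a compact connected topological projective plane. Joining and intersecting are continuous. The affine lines are locally compact, second countable and contractible (see \cite[\S\S41, 42]{CPP}).

\begin{theorem}\label{thm:top}
A locally compact connected affine plane that satisfies $\mathrm p(v)$ is $v$-transitive. In particular, {\rm(p)} and {\rm(d)} are equivalent for such planes.
\end{theorem}

Consider again the array \eqref{eq:array}. The maps $(x,p)\mapsto\sigma_i(x)^{\pm1}p$ are continuous. For $i\neq j$, the map $x\mapsto\sigma_i(x)^{-1}\sigma_j(x)o$ is a homeomorphism $X\to Y$.

Transport the topology of $Y$ to $R_{ij}$ by means of $r\mapsto ro$. Then $R_{ij}$ becomes a connected locally compact abelian group acting continuously on $Y$. Such a group is the product of a vector group and a compact connected group \cite[Theorem 9.14]{HR}. The compact factor is a retract of the contractible space $Y$, so it has no nontrivial characters and is trivial. Thus
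\begin{equation}\label{eq:vector}
R_{ij}\cong\mathbb R^d,\qquad d=\dim Y\geq1 .
\end{equation}

In the next two lemmas $i,j,0$ are distinct, $A=R_i$, $B=R_j$, $C=R_{ij}$ and $G=AB$.

\begin{lemma}\label{lem:lie}
The group $G$ has the structure of a connected Lie group such that the inclusions of $A,B,C$ and the action on $Y$ are continuous.
\end{lemma}

\begin{proof}
The fibers of the multiplication map $\mu:A\times B\to G$ are the cosets of the closed subgroup $\{(z,z^{-1})\mid z\in A\cap B\}$ of the Lie group $A\times B$. With the quotient topology, $G$ is a connected manifold and $\mu$ is open.

In \eqref{eq:refactor}, the element $z$ depends continuously on $(x,y)$. So there is a continuous map $B\times A\to A\times B$, $(b,a)\mapsto(a',b')$, with $ba=a'b'$. Hence multiplication and inversion in $G$ lift to continuous maps $(A\times B)^2\to A\times B$ and $A\times B\to A\times B$. As $\mu$ is open, $G$ is a topological group and acts continuously on $Y$. The inclusions are clearly continuous. Finally, a locally Euclidean group is a Lie group \cite{MZ}.
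\end{proof}

Give $Y$ the smooth structure of the homogeneous space $G/G_o$. The orbit maps $A\to Y$ and $B\to Y$ are smooth equivariant bijections, hence diffeomorphisms. So all groups $R_i$, $i\neq0$, induce the same smooth structure on $Y$.

Let $\mathfrak r_i$ be the Lie algebra of $R_i$, regarded as an algebra of vector fields on $Y$. Let $\mathfrak g,\mathfrak a,\mathfrak b,\mathfrak c$ be the Lie algebras of $G,A,B,C$. The action of $G$ is faithful, so these are algebras of vector fields too. The factorizations of Lemma \ref{lem:product} give
\begin{equation}\label{eq:sum}
\mathfrak g=\mathfrak a+\mathfrak b=\mathfrak a+\mathfrak c=\mathfrak b+\mathfrak c .
\end{equation}

\begin{lemma}\label{lem:nilp}
The Lie algebra $\mathfrak g=\mathfrak r_i+\mathfrak r_j$ is nilpotent.
\end{lemma}

\begin{proof}
Suppose not. By Engel's theorem there is $h\in\mathfrak g$ such that $\operatorname{ad}h$ is not nilpotent. Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be the Fitting decomposition, with $\operatorname{ad}h$ nilpotent on $\mathfrak g_0$ and invertible on $\mathfrak g_1\neq0$. Then $\mathfrak g_0$ is a subalgebra and $[\mathfrak g_0,\mathfrak g_1]\subseteq\mathfrak g_1$. Moreover $\mathfrak g_1\subseteq[\mathfrak g,\mathfrak g]$, and $[\mathfrak g,\mathfrak g]$ is abelian by Lemma \ref{lem:product}. So $\mathfrak g_1$ is an abelian ideal on which $[\mathfrak g,\mathfrak g]$ acts trivially.

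Let $M$ be an irreducible quotient of the $\mathfrak g$-module $\mathfrak g_1$. Then $M$ is a one-dimensional space over $\mathbb F=\mathbb R$ or $\mathbb C$, and $\mathfrak g$ acts on it through a character $\lambda:\mathfrak g\to\mathbb F$ with $\lambda(h)\neq0$. We obtain a homomorphism
$$\varphi:\mathfrak g\to M\rtimes\mathbb F,\qquad \xi_0+\xi_1\mapsto(\bar\xi_1,\lambda(\xi_0)),$$
into the Lie algebra of affine vector fields on $M$. Its image contains all constant fields.

By \eqref{eq:sum}, $\lambda$ vanishes on at most one of $\mathfrak a,\mathfrak b,\mathfrak c$. The situation is symmetric in $A,B,C$, since $G$ is the product of any two of them. So we may assume that $\lambda(\mathfrak a)\neq0$ and $\lambda(\mathfrak b)\neq0$. An affine field with nonzero linear part has a unique zero, and every affine field commuting with it vanishes there. Hence $\varphi(\mathfrak a)$ vanishes at a point $p\in M$, and $\varphi(\mathfrak b)$ vanishes at a point $q\in M$.

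For $\xi\in\mathfrak g_1$, the automorphism $e^{\operatorname{ad}\xi}$ induces a translation of $M$, and every translation arises in this way. So there is $g\in G$ such that $\varphi(\operatorname{Ad}(g)\mathfrak b)$ vanishes at $p$. Write $g=ab$ with $a\in A$, $b\in B$. Then
$$\mathfrak a+\operatorname{Ad}(g)\mathfrak b=\operatorname{Ad}(a)(\mathfrak a+\mathfrak b)=\mathfrak g .$$
So all of $\varphi(\mathfrak g)$ vanishes at $p$. This is impossible, since $\varphi(\mathfrak g)$ contains the constant fields.
\end{proof}

\begin{lemma}\label{lem:topcenter}
$Z\neq\{1\}$.
\end{lemma}

\begin{proof}
Let $F$ be a finite nonempty subset of $I\setminus\{0\}$. By Lemma \ref{lem:nilp}, $\mathfrak l=\sum_{i\in F}\mathfrak r_i$ is a finite-dimensional Lie algebra of vector fields. If $\xi\in\mathfrak r_i$, then $\operatorname{ad}\xi$ is nilpotent on each $\mathfrak r_i+\mathfrak r_j$, and therefore on $\mathfrak l$.

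By Lie's theorem, the subalgebra $\mathfrak r_i+\mathfrak r_j$ acts on $\mathfrak l\otimes\mathbb C$ by triangular matrices. Their diagonal entries are linear functionals that vanish on $\mathfrak r_i$ and on $\mathfrak r_j$. Hence $\mathfrak r_i$ and $\mathfrak r_j$ are orthogonal with respect to the Killing form of $\mathfrak l$, for all $i,j\in F$. So this form is zero, and $\mathfrak l$ is solvable by Cartan's criterion. A solvable Lie algebra spanned by ad-nilpotent elements is nilpotent, again by Lie's theorem. Thus $\mathfrak l$ has nonzero center.

Under $Y\cong R_i\cong\mathbb R^d$, the algebra $\mathfrak r_i$ consists of the constant fields. So every vector field commuting with $\mathfrak r_i$ belongs to $\mathfrak r_i$. It follows that $\bigcap_{i\in F}\mathfrak r_i\neq0$. The spaces $\mathfrak r_i$ are finite-dimensional, so there is a nonzero field that lies in all of them. Its time-one map is a nontrivial element of $Z$.
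\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Lemmas \ref{lem:topcenter} and \ref{lem:center}, the array has commuting columns. By \eqref{eq:vector}, the groups $R_i$ contain no involutions. It remains to apply Proposition \ref{prop:equal} and Lemma \ref{lem:array}.
\end{proof}

\section{Planes with a nontrivial translation}

In this section no order or topology is assumed, but (p) is used for all directions.

\begin{theorem}\label{thm:one}
An affine plane that satisfies {\rm(p)} and admits a translation of order greater than $2$ is a translation plane.
\end{theorem}

\textit{Throughout this section the plane satisfies {\rm(p)}, and $z$ is a translation of direction $v$ with $z^2\neq1$.}

\begin{lemma}\label{lem:spread}
For every direction and every base line of that direction, the base direction can be chosen so that the array \eqref{eq:array} has commuting columns.
\end{lemma}

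\begin{proof}
For the direction $v$ this holds with any base direction, by Lemmas \ref{lem:array} and \ref{lem:center}.

Let $v'\neq v$, and let $x\neq v,v'$. Consider an array $\sigma$ for the direction $v$ with base direction $v'$. Its column $\{\sigma_i(x)\mid i\in I\}$ is a sharply transitive set of commuting permutations of $g_0$. So it is a regular abelian group $M$. We write $M$ additively and identify it with $g_0$.

Assign to each point of the plane the pair $(u,w)\in M\times M$ of its projections to $g_0$ in the directions $v'$ and $x$. The lines of directions $v'$, $x$ and $v$ then have the equations
$$u=\mathrm{const},\qquad w=\mathrm{const},\qquad w-u=\mathrm{const},$$
respectively. Project the line $u=c_0$ to the line $u=c$ in the direction $v$, and back in the direction $x$. The result is the map $w\mapsto w+c-c_0$. These maps commute for all $c$. They form the column $x$ of the array for the direction $v'$ with base line $u=c_0$ and base direction $v$.
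\end{proof}

Lemmas \ref{lem:array}, \ref{lem:squares} and \ref{lem:spread} give the following. Let $h,h'$ be lines parallel to a line $g$ and different from it.
\begin{enumerate}
\item[(i)] The square of every element of $K(g,h)$ is the restriction of a translation parallel to $g$.
\item[(ii)] If $a\in K(g,h)$ and $b\in K(g,h')$ agree at one point, then $a^4=b^4$.
\end{enumerate}

Call a parallelogram \textit{Fano} if its diagonals are parallel. Let a parallelogram have the side $pq$ on the line $g$, and the opposite side $p'q'$ on the line $h$. The element of $K(g,h)$ that maps $p$ to $q$ is the projection in the direction $pp'$ followed by the projection in the direction $p'q$. It maps $q$ back to $p$ exactly when $q'p\parallel p'q$. Hence
\begin{enumerate}
\item[(iii)] the parallelogram is Fano if and only if the element of $K(g,h)$ that maps $p$ to $q$ is an involution.
\end{enumerate}
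By Lemma \ref{lem:array}, the restriction of $z$ to a line $g$ of direction $v$ lies in every $K(g,h)$. So, by (iii), no parallelogram with a side $p\,z(p)$ is Fano.

\begin{lemma}\label{lem:noinv}
No group $K(g,h)$ contains an involution.
\end{lemma}

\begin{proof}
We show first that no translation is an involution. Let $p,r$ be distinct points on a line $\ell$ whose direction is not $v$. The parallelogram $p,r,z(r),z(p)$ is not Fano. By (iii), the element $b\in K(\ell,z(\ell))$ with $bp=r$ has $b^2\neq1$. By (i), there is a nontrivial translation parallel to $\ell$. So there are nontrivial translations in two directions, and all nontrivial translations have the same order as $z$.

Next, a parallelogram that shares a side with a Fano parallelogram is Fano. Indeed, let $a\in K(g,h)$ be an involution, and let $b\in K(g,h')$ agree with $a$ at one point. By (ii) we have $b^4=1$. By (i), $b^2$ is the restriction of a translation, whose square is then trivial. Hence $b^2=1$, and (iii) applies.

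Now suppose that some $K(g,h)$ contains an involution $a$. Let $p\in g$ and $q=ap$. By (iii) and the previous paragraph, all parallelograms with the side $pq$ are Fano. Choose $r\notin g$ such that the direction of $pr$ is not $v$. The parallelogram with the sides $pq$ and $pr$ is Fano. Then so is the parallelogram with the sides $pr$ and $p\,z(p)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemmas \ref{lem:spread} and \ref{lem:noinv}, Proposition \ref{prop:equal} applies in every direction. By Lemma \ref{lem:array}, the plane is transitive in every direction.
\end{proof}

\vspace{0.8em}

\noindent\textbf{Question.} Does every abelian array have a nontrivial center?

\vspace{0.8em}

By Lemma \ref{lem:array} and Theorem \ref{thm:one}, a positive answer would give (p) $\Rightarrow$ (d) for every plane in which some group $K(g,h)$ has no involutions.

\end{document}
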